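\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[dominated splitting, recurrence and entropy]
{A chain transitive diffeomorphism with global dominated splitting has positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold with a nontrivial dominated splitting $TM=E\oplus F$. P.~Zhang proved that $f$ is not minimal. We show that if the nonwandering set has nonempty interior, then an iterate of $f$ has a subsystem that factors onto the full shift. We also show that if $f$ is chain transitive, then the topological entropy is bounded away from zero on a $C^1$ neighborhood of $f$. The main tools are Liao's closing lemma and Sullivan's cycles.
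\end{abstract}

\maketitle

\section{Introduction}

An example of Herman \cite{H} shows that a smooth minimal system can have positive entropy. In contrast, Zhang \cite{Z} proved that a minimal diffeomorphism never has a global dominated splitting. Domination alone does not force complicated dynamics: Gourmelon and Potrie found a dominated diffeomorphism of $\mathbb T^2$ with zero entropy (see \cite[\S7.2]{CT}). So one may ask how much recurrence a dominated diffeomorphism can have without being chaotic. We show that even chain transitivity is too much.

Let $M$ be a closed Riemannian manifold and $f$ a $C^1$ diffeomorphism of $M$. A \emph{global dominated splitting} is a continuous $Df$-invariant splitting $TM=E\oplus F$, with $p=\dim E\ge1$ and $q=\dim F\ge1$, for which there are $C\ge1$ and $\lambda\in(0,1)$ with
\[
\|Df^n|_{E(x)}\|\cdot\|Df^{-n}|_{F(f^nx)}\|<C\lambda^n\qquad(n\ge1,\ x\in M).
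\]
We write $\Omega(f)$ for the nonwandering set. An \emph{attractor} is a nonempty compact invariant set $\Lambda$ having a neighborhood $U$ with $\sup_{z\in U}d(f^nz,\Lambda)\to0$ as $n\to+\infty$. It is \emph{proper} if $\Lambda\ne M$. A \emph{repeller} is an attractor of $f^{-1}$. The map $f$ is \emph{chain transitive} if any two points are joined by $\epsilon$-pseudo-orbits for every $\epsilon>0$. This is equivalent to having no proper attractor, and also to having no proper repeller \cite{C}. Finally, $f$ has a \emph{semi-horseshoe} if there are $m\ge1$ and a compact set $K=f^mK$ such that $(K,f^m)$ factors onto the full shift on $\{0,1\}^{\mathbb Z}$.

\vskip.4cm

\noindent{\bf Main Theorem.} {\it Let $f$ be a $C^1$ diffeomorphism of a closed manifold with a global dominated splitting.
\begin{enumerate}
\item If $\Omega(f)$ has nonempty interior, then $f$ has a semi-horseshoe. In particular $f$ has uncountably many minimal sets with positive entropy.
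\item If $f$ is chain transitive, then there is $c>0$ such that $\htop(g)\ge c$ for every $g$ in a $C^1$ neighborhood of $f$.
\end{enumerate}}

\vskip.4cm

A minimal map has $\Omega(f)=M$ and only one minimal set, so (1) contains Zhang's theorem. Both parts apply to every transitive diffeomorphism with a global dominated splitting. In the other direction, a dominated diffeomorphism with zero entropy has a proper attractor, and its wandering points are dense. Theorem \ref{precise} gives a more precise form of (2).

Tian \cite{T} extended Zhang's nonminimality theorem to a generalized form of domination. For entropy, the closest work is that of Catsigeras and Tian \cite{CT}. They obtain positive entropy from a global dominated splitting under hypotheses on Lebesgue typical orbits, such as recurrence of Lebesgue measure. Our hypotheses are purely topological. For partially hyperbolic diffeomorphisms our conclusions were known: positive entropy is due to Saghin, Sun and Vargas, with a locally uniform bound in \cite[\S2.2]{CT}, and semi-horseshoes are due to Huang, Li, Xu and Ye (see the introduction of \cite{HLT}). For $C^2$ surface diffeomorphisms, Pujals and Sambarino \cite{PS} describe dominated dynamics in detail.

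Like the proof in \cite{Z}, the proof of (1) combines a nested disk argument in the style of Ma\~n\'e \cite{M} with Liao's quasi-hyperbolic strings \cite{L,G}. Here the strings are produced by a Baire argument. The proof of (2) uses closed currents tangent to $E$ or $F$, an idea that comes from Ruelle and Sullivan \cite{RS,S}; see \cite{HSX} for its use in partial hyperbolicity. We show that such a current always exists on a finite cover, and that an invariant one which is not expanded forces an attractor. Neither bundle is assumed to be integrable.

\section{quasi-hyperbolic strings and valleys}

Fix a smooth adapted metric \cite{Go}. Then the continuous functions $a(x)=\log\|Df|_{E(x)}\|$ and $b(x)=-\log\|Df^{-1}|_{F(fx)}\|$ satisfy $a<b$. Choose $\chi>0$ and a Lipschitz function $\psi$ with
\begin{equation}\label{psi}
a+4\chi<\psi<b-4\chi .
\end{equation}
We call $\psi$ \emph{admissible} if, in addition, no periodic orbit has $\psi$-average zero. Periodic orbits with average in $[-\chi,\chi]$ are hyperbolic, so there are at most countably many of them. Hence $\psi-t$ is admissible for all small $t$ outside a countable set. If $\psi$ is admissible for $f$, then $-\psi\circ f^{-1}$ is admissible for $f^{-1}$, with $E$ and $F$ exchanged.

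From now on $\psi$ is admissible, and
\[
S_n(x)=\sum_{k=0}^{n-1}\psi(f^kx),\qquad A=\max|\psi|+\chi .
\]
We denote the orbit segment $x,fx,\dots,f^nx$ by $(x,n)$, and say that
\begin{itemize}
\item $(x,n)$ is a \emph{string} if $S_k(x)\le\chi k$ and $S_k(f^{n-k}x)\ge-\chi k$ for $0\le k\le n$;
\item $(x,n)$ is a \emph{$C$-valley} if $S_k(x)\le C$ for $0\le k\le n$, and $S_n(x)\ge-C$;
\item $n\ge0$ is a \emph{record} for $x$ if $S_k(x)\le S_n(x)$ for $0\le k\le n$.
\end{itemize}
By \eqref{psi}, a string is $e^{-3\chi}$-quasi-hyperbolic in Liao's sense. We recall two known results. The first is Liao's closing lemma (\cite{L}, \cite[Theorem 1.1]{G}).

\begin{pro}\label{closing}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $(x,n)$ is a string with $n\ge1$ and $d(x,f^nx)<\delta$, then there is a point $y=f^ny$ with $d(f^ky,f^kx)\le\epsilon$ for $0\le k\le n$.
\end{pro}

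The second is the stable manifold theorem for a dominated splitting (see \cite[\S8]{ABC}). It applies because the hypothesis below gives $\prod_{i<k}\|Df|_{E(f^ix)}\|\le e^{-2\chi k}$.

\begin{pro}\label{stable}
If $S_k(x)\le2\chi k$ for all $k\ge0$, then $x$ is the center of a $p$-dimensional $C^1$ disk $W^s_{\rm loc}(x)$ tangent to $E$, whose points $z$ satisfy $d(f^kz,f^kx)\le Ce^{-\chi k}d(z,x)$ for $k\ge0$. The size of the disk and the constant $C$ do not depend on $x$.
\end{pro}

Next we fix local coordinates. Write $w\in T_xM$ as $(u,v)\in E(x)\oplus F(x)$, and put $\|w\|=\max(|u|,|v|)$ and $Q_r=\{\|w\|\le r\}$. There is $\kappa\ge1$ with $\|w\|/\kappa\le|w|\le2\|w\|$. Using a bump function we find a small $r_0>0$ and $C^1$ diffeomorphisms $f_x:T_xM\to T_{fx}M$ that equal $\exp_{fx}^{-1}\circ f\circ\exp_x$ on $Q_{r_0}$ and whose derivatives are everywhere as close to $Df(x)$ as we wish. By \eqref{psi} we can arrange the following. If $w=(u,v)$ is the difference of two points of $T_xM$, and $(u',v')$ is the difference of their images, then
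\begin{equation}\label{cone}
|u'|\le e^{\psi(x)-3\chi}\|w\|,\qquad
|v|\ge|u|\ \Longrightarrow\ |v'|\ge e^{\psi(x)+3\chi}\|w\|.
\end{equation}
In particular, $|v|\ge|u|$ implies $|v'|\ge|u'|$.

Put $f^n_x=f_{f^{n-1}x}\circ\dots\circ f_x$, and let $\Phi_{x,n}:T_xM\to F(f^nx)$ be its $F$-component. Thus $\Phi_{x,0}(u,v)=v$. By \eqref{cone}, each map $v\mapsto\Phi_{x,n}(u,v)$ multiplies distances by at least a positive constant, so it is a diffeomorphism onto $F(f^nx)$. Also by \eqref{cone}, every fiber of $\Phi_{x,n}$ is the graph of a $1$-Lipschitz $C^1$ map $E(x)\to F(x)$.

\begin{lem}\label{chart}
Let $w_k=(u_k,v_k)=f^k_x(w_0)$ for $0\le k\le n$.
\begin{enumerate}
\item If $v_n=0$, then $\|w_k\|\le e^{S_k(x)-3\chi k}|u_0|$.
\item If $(x,n)$ is a string, then $\|w_k\|\le\max(e^{-2\chi k}|u_0|,\,e^{-2\chi(n-k)}|v_n|)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|u_k|>|v_k|$, the same holds at all earlier times, and \eqref{cone} gives $\|w_k\|\le e^{S_k(x)-3\chi k}|u_0|$. If $|v_k|\ge|u_k|$, the same holds at all later times, and \eqref{cone} gives $\|w_k\|\le e^{-S_{n-k}(f^kx)-3\chi(n-k)}|v_n|$. Both claims follow.
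\end{proof}

Finally, fix a cone field $\mathcal C=\{|u|\le\gamma|v|\}$ with $\gamma>0$ small. It is forward invariant, and $|Df(w)|\ge e^{\psi(x)+3\chi}|w|$ for $w\in\mathcal C(x)$. Consider an embedded $q$-dimensional $C^1$ submanifold without boundary that is tangent to $\mathcal C$. A closed ball of radius $s$ for its intrinsic metric is called an \emph{$F$-disk of radius $s$} if it is compact. There is $r_1>0$ such that an $F$-disk of radius $s\le r_1$, viewed in the chart at its center, contains a graph of slope at most $1/2$ over $\{|v|\le s/2\}$ through the origin. We take $r_1$ so small that $\Lip(\psi)\,r_1\le1-e^{-\chi}$, and that $\psi$ varies by less than $\chi$ on balls of radius $r_1\max(1,\|Df^{-1}\|)$.

Part (1) of the next lemma is the usual property of hyperbolic times \cite{ABV}.

\begin{lem}\label{disks}
Let $0<s\le r_1$.
\begin{enumerate}
\item Let $n$ be a record for $z$, and let $D$ be an $F$-disk centered at $z$ of radius at least $se^{-\chi n}$. Then $f^nD$ contains an $F$-disk $D'$ of radius $s$ centered at $f^nz$, and $|S_k(z')-S_k(z)|\le1$ for $z'\in f^{-n}D'$ and $0\le k\le n$.
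\item There is $N$ such that, if $S_k(x)\le0$ for $0\le k\le N$, then every $F$-disk of radius $s$ centered at $x$ contains a point $z$ with $\sup_kS_k(z)\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a path of length $\ell\le s$ starting at $f^nz$, in the $f^n$-image of the submanifold containing $D$. By induction on $k\le n$, its $f^{-k}$-image has length at most $\ell e^{-S_k(f^{n-k}z)-2\chi k}\le\ell e^{-\chi k}$. This gives $D'$, and summing the distances gives the estimate.

(2) The compact sets $H_N=\{x:S_k(x)\le0\text{ for }0\le k\le N\}$ decrease with $N$. If one of them is empty there is nothing to prove. Otherwise, for large $N$, each $x\in H_N$ is as close as we wish to some $y\in\bigcap_NH_N$. The disk then meets $W^s_{\rm loc}(y)$ at a point $z$ as close as we wish to $y$. Since $\psi$ is Lipschitz, Proposition \ref{stable} gives $|S_k(z)-S_k(y)|\le1$ for all $k$.
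\end{proof}

\section{dominated splitting and nonwandering points}

In this section we prove part (1) of the Main Theorem. We begin with two sets that will be used for coding.

\begin{lem}\label{twosets}
There are $s>0$ and disjoint compact sets $X_0,X_1\subset M$ such that every $F$-disk of radius $r_1/2$ contains an $F$-disk of radius $s$ in $X_0$, and another one in $X_1$.
\end{lem}

\begin{proof}
Embed $M$ smoothly in some $\mathbb R^m$, index the coordinates modulo $m$, and put
\[
\varphi(x)=\sum_{k\ge1}10^{-k}\cos(10^{k^2}x_k).
\]
Along a nonconstant Lipschitz path, some coordinate $x_i$ has a nonzero derivative at some time. So for large $k\equiv i$ there is a time interval of length $O(10^{-k^2})$ on which the $k$-th term oscillates by $2\cdot10^{-k}$. On that interval the earlier terms oscillate by $O(10^{-2k})$ in total, and the later ones by at most $\frac29\,10^{-k}$. Hence $\varphi$ is not constant along the path.

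The $(r_1/4)$-Lipschitz paths $[0,1]\to M$ with endpoints at distance at least $r_1/(8\kappa)$ form a compact family. So there is $\eta>0$ such that $\varphi$ oscillates by at least $\eta$ along each of them. Every $F$-disk of radius $r_1/2$ contains such a path starting at its center, and $\sin(2\pi\varphi/\eta)$ takes both values $\pm1$ on this path. Put $X_i=\{(-1)^i\sin(2\pi\varphi/\eta)\ge1/2\}$ and choose $s\le r_1/4$ by uniform continuity.
\end{proof}

\begin{lem}\label{slow}
If $f$ has no semi-horseshoe, there is $C_0\ge0$ such that every $F$-disk of radius $r_1$ contains a point $z$ with $\sup_kS_k(z)\le C_0$.
\end{lem}

\begin{proof}
Suppose that for every $L>0$ there is an $F$-disk $D$ of radius $r_1$ on which $\sup_kS_k>L+2$ everywhere. Let $D_0$ be the concentric disk of radius $r_1/2$, and let $N$ be given by Lemma \ref{disks}(2) for the radius $r_1/2$.

Let $z\in D_0$, and let $n\le L/A$ be a record for $z$. We claim that $(n,n+N]$ contains another record. If not, then $S_k(f^nz)\le0$ for $0\le k\le N$. The two parts of Lemma \ref{disks} then give $z'\in D$ with $\sup_kS_k(z')\le S_n(z)+2\le L+2$, a contradiction. Since $0$ is a record, the claim implies
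\[
S_j(z)-S_i(z)\ge-AN\qquad(z\in D_0,\ 0\le i\le j\le L/A).
\]

Take $s,X_0,X_1$ from Lemma \ref{twosets}, and choose $m$ with $se^{3\chi m-AN}\ge r_1/2$. Note that $m$ does not depend on $L$. If $(j+1)m\le L/A$, then $f^m$ expands lengths in $f^{jm}D_0$ by at least $r_1/(2s)$. So for any word $i_0\dots i_{l-1}$ with $lm\le L/A$, we can choose successively $F$-disks $D_j\subset f^{jm}D_0$ of radius $r_1/2$ with
\[
D_{j+1}\subset f^m(D_j\cap X_{i_j}).
\]
As $L$ is arbitrary, every finite word is the itinerary of a point under $f^m$. By compactness, the itinerary map sends $\bigcap_{j\in\mathbb Z}f^{-jm}(X_0\cup X_1)$ onto $\{0,1\}^{\mathbb Z}$. This is a semi-horseshoe.
\end{proof}

\begin{lem}\label{chain}
Suppose that there is $C>0$ with the following property. For all $l$ and $N$ there are $z\in M$ and times $0\le n_0<\dots<n_l$ such that each $(f^{n_i}z,n_{i+1}-n_i)$ is a $C$-valley of length at least $N$. Then $f$ has a transverse homoclinic point, and hence a semi-horseshoe.
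\end{lem}

\begin{proof}
Take $N>16C/\chi$ and write $\sigma(k)=S_k(z)$. The valley conditions give $|\sigma(n_{i+1})-\sigma(n_i)|\le C$ and
\[
\sigma(k)\le\sigma(n_i)+2C+\tfrac CN|k-n_i|\qquad(n_0\le k\le n_l).
\]
Let $m_i\in[n_0,n_l]$ maximize $\sigma(k)-\chi|k-n_i|$. Comparing with $k=n_i$ gives $|m_i-n_i|\le4C/\chi$, so the $m_i$ are increasing. The triangle inequality gives $\sigma(k)\le\sigma(m_i)+\chi|k-m_i|$ on $[n_0,n_l]$. Hence $(f^{m_i}z,m_j-m_i)$ is a string whenever $i<j$. The average of $\psi$ on it has absolute value at most
\[
\frac{C(j-i)+8AC/\chi}{N(j-i)-8C/\chi}\le\frac{2C+16AC/\chi}{N}.
\]

Take $\epsilon>0$ with $\Lip(\psi)\epsilon\le\chi$, and let $\delta$ be given by Proposition \ref{closing}. If $l$ is large, two of the points $f^{m_i}z$ are $\delta$-close. Closing the string between them gives a periodic point $y$ with
\[
S_k(y)\le2\chi k,\qquad S_k(f^{-k}y)\ge-2\chi k\qquad(k\ge0).
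\]
Thus $y$ is hyperbolic. By Proposition \ref{stable} for $f$ and $f^{-1}$, it has local stable and unstable manifolds of uniform size, tangent to $E$ and $F$.

As $N\to\infty$ and $\epsilon\to0$, the $\psi$-average on the orbit of $y$ tends to zero. It never equals zero, because $\psi$ is admissible. So these points $y$ lie on infinitely many orbits. Two of them, on different orbits, are so close that the stable manifold of each crosses the unstable manifold of the other transversally. The inclination lemma gives a transverse homoclinic point, and the Birkhoff--Smale theorem gives a horseshoe.
\end{proof}

\begin{pro}\label{baire}
If $f$ has no semi-horseshoe, then the function $\sup_nS_n$ is locally bounded on an open and dense subset of $M$.
\end{pro}

\begin{proof}
Otherwise there is a nonempty open set $U$ in which all the closed sets $\{\sup_nS_n\le L\}$ have empty interior. By Baire's theorem, the points with $\sup_nS_n=\infty$ are dense in $U$. Take $C_0$ from Lemma \ref{slow}, put $C=C_0+A+3$, and fix $N$. By induction on $l$ we find $z\in U$ and times $0\le n_0<\dots<n_l$ such that
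\begin{itemize}
\item each $(f^{n_i}z,n_{i+1}-n_i)$ is a $C$-valley of length at least $N$, with strict inequalities in the definition of a valley;
\item $\sup_kS_k(f^{n_l}z)\le C_0$.
\end{itemize}
By Lemma \ref{chain}, this will be a contradiction.

For $l=0$, take an $F$-disk in $U$ centered at a point with $\sup_nS_n=\infty$. Let $n_0$ be a large record for this point, and apply Lemmas \ref{disks}(1) and \ref{slow}.

Now suppose that $z,n_0,\dots,n_l$ are given. The first condition persists on an open neighborhood $U'\subset U$ of $z$. Put $y=f^{n_l}z$ and $W=f^{n_l}U'$. Choose $y'\in W$ close to $y$ with $\sup_kS_k(y')=\infty$, and let $n$ be the first time with $S_n(y')>C_0+1$. Then $n$ is a record for $y'$. Moreover $n\to\infty$ as $y'\to y$, because $\sup_kS_k(y)\le C_0$. So we may assume that $n\ge N$ and that $W$ contains an $F$-disk of radius $r_1e^{-\chi n}$ centered at $y'$. Lemmas \ref{disks}(1) and \ref{slow} give $y''\in W$ with $\sup_kS_k(f^ny'')\le C_0$ and
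\[
S_n(y'')>C_0,\qquad S_k(y'')\le C_0+A+2\quad(0\le k\le n).
\]
Replace $z$ by $f^{-n_l}y''$ and put $n_{l+1}=n_l+n$.
\end{proof}

\begin{proof}[Proof of Main Theorem (1)]
Suppose that $f$ has no semi-horseshoe. Then $f^{-1}$ has none either. Choose $t>0$ such that $\psi-t$ is admissible. Apply Proposition \ref{baire} to $f$ with $\psi$, and to $f^{-1}$ with $t-\psi\circ f^{-1}$. We get an open and dense set of points, each having a neighborhood $W$ and a constant $L$ such that
\[
S_n(x)\le L,\qquad tn-S_n(f^{-n}x)\le L\qquad(x\in W,\ n\ge0).
\]
If $x$ and $f^nx$ both lie in $W$, then $tn\le2L$. Thus $W\cap f^nW=\emptyset$ for $n>2L/t$. In particular $W$ contains no periodic point, and it follows that every point of $W$ is wandering. So $\Omega(f)$ has empty interior.

For the last assertion, recall that the full shift contains uncountably many minimal subshifts of positive entropy \cite{Gr}. Each is the image of an $f^m$-minimal subset of the semi-horseshoe. The $f$-orbit of this subset is an $f$-minimal set of positive entropy, and it contains at most $m$ sets that are $f^m$-minimal.
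\end{proof}

\section{dominated splitting and chain transitivity}

Part (2) of the Main Theorem is an immediate consequence of the following result.

\begin{thm}\label{precise}
Let $f$ have a global dominated splitting $E\oplus F$. Suppose that $g_i\to f$ in the $C^1$ topology and $\htop(g_i)\to0$. Then $f$ has a proper attractor on which $E$ is uniformly contracted, or a proper repeller on which $F$ is uniformly expanded.
\end{thm}

Until the proof of this theorem, we assume that $E$ and $F$ are oriented and that $Df$ preserves both orientations. The manifold need not be connected. Let $\xi_E$ and $\xi_F$ be the positive unit $p$-vector and $q$-vector fields of $E$ and $F$. Put $J_n=\det Df^n|_F>0$.

Following \cite{S}, we call a Borel probability measure $\mu$ an \emph{$F$-cycle} if
\[
\int d\alpha(\xi_F)\,d\mu=0\quad\text{for every smooth $(q-1)$-form }\alpha .
\]
We define $E$-cycles in the same way. An $F$-cycle has \emph{multiplier} $\rho$ if $f_*(J_1\mu)=\rho\mu$. In that case $\supp\mu$ is invariant, and
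\begin{equation}\label{mass}
\int J_n\,d\mu=\rho^n\qquad(n\ge0).
\end{equation}

\begin{lem}\label{exist}
There is an $F$-cycle with a multiplier for $f$, or an $E$-cycle with a multiplier for $f^{-1}$.
\end{lem}

\begin{proof}
The $F$-cycles form a compact convex set. The continuous map $\mu\mapsto f_*(J_1\mu)/\int J_1\,d\mu$ preserves this set. Indeed, approximating $f$ by smooth maps in the $C^1$ topology shows that $f^*d\alpha$ is a uniform limit of smooth exact forms. If the set is nonempty, the Schauder--Tychonoff theorem gives a cycle with a multiplier. The same applies to $E$ and $f^{-1}$. So it is enough to construct an $E$-cycle when there is no $F$-cycle.

In that case the Hahn--Banach theorem gives a smooth exact $q$-form $\omega$ with $\omega(\xi_F)>0$ everywhere. Put $\omega_n=(f^n)^*\omega$ and $\varphi_n=\omega_n(\xi_F)$. Then $\varphi_n\ge cJ_n$ for some $c>0$. Let $\omega_F$ be the continuous $q$-form with kernel $E$ and $\omega_F(\xi_F)=1$. On $\Lambda^iE\otimes\Lambda^{q-i}F$ with $i\ge1$, the norm of $\Lambda^qDf^n$ is $O(e^{-8\chi n}J_n)$ by \eqref{psi}. Therefore, uniformly on $M$,
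\[
\omega_n=\varphi_n\bigl(\omega_F+O(e^{-8\chi n})\bigr).
\]
Orient $M$ by the continuous volume form $\nu$ with $\nu(\xi_E\wedge\xi_F)=1$. For a smooth $(p-1)$-form $\alpha$ we have $d\alpha\wedge\omega_F=d\alpha(\xi_E)\,\nu$. Also $\int_Md\alpha\wedge\omega_n=0$, since $\omega_n$ is a uniform limit of smooth exact forms. Hence every weak limit of the probability measures $\varphi_n\nu/\int\varphi_n\nu$ is an $E$-cycle.
\end{proof}

The next lemma compares the flux of a cycle through two families of transversals. Decrease $r_0$ so that, in each chart $\exp_x$ and at each point of $Q_{r_0}$, the plane $F$ is a graph $u=Lv$ with $\|L\|\le1/30$, and $\frac12\le dv(\xi_F)\le2$. Here $dv$ is the volume form of $F(x)$. We use the chart to regard $\mu$ and $\xi_F$ as objects on $Q_{r_0}\subset T_xM$.

\begin{lem}\label{flux}
Let $\mu$ be an $F$-cycle, $x\in M$ and $0<r\le r_0/7$. For $i=1,2$ let $\Phi_i=\Phi_{x,n_i}$ with $n_i\ge0$, and let $\beta_i\ge0$ be a continuous function on $F(f^{n_i}x)$ with integral one and $\supp\beta_i\subset\Phi_i(Q_r)$. Put $\omega_i=\Phi_i^*(\beta_i\,dv)$. Then $\omega_i(\xi_F)\ge0$ on $Q_{r_0}$, and
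\[
\int_{\{|u|\le r\}}\omega_1(\xi_F)\,d\mu\le\int_{\{|u|\le4r\}}\omega_2(\xi_F)\,d\mu .
\]
\end{lem}

\begin{proof}
The planes $u=tLv$, $0\le t\le1$, are transverse to the fibers of $\Phi_i$. For $t=0$, $D\Phi_i$ preserves orientation on them. Hence $\omega_i(\xi_F)\ge0$.

Every fiber of $\Phi_i$ over $\supp\beta_i$ is a $1$-Lipschitz graph that meets $Q_r$. So its part over $\{|u|\le4r\}$ lies in $Q_{6r}$. Convolve the $q$-vector valued measure $\xi_F\mu$ with a nonnegative mollifier of small radius $\epsilon$. This gives a smooth $q$-vector field $\xi_\epsilon$ near $Q_{6r}$. Define a smooth $p$-form $\tau$ there by $\tau(\zeta)=(du\wedge dv)(\zeta\wedge\xi_\epsilon)$. Equivalently,
\[
\tau\wedge\omega=\omega(\xi_\epsilon)\,du\wedge dv\quad\text{for every $q$-form }\omega .
\]
The form $\tau$ is closed because $\mu$ is a cycle. It is nonnegative on every graph over $E(x)$ of slope at most $21$, because $\det(I-GL)>0$ when $\|G\|\le21$ and $\|L\|\le1/30$.

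Let $\Gamma_i$ be any fiber of $\Phi_i$ over $\supp\beta_i$, and write it as the graph of $h_i$. Choose a smooth function $\theta(u)\in[0,1]$ equal to $1$ for $|u|\le2r$ and to $0$ for $|u|\ge3r$, with $|D\theta|\le2/r$. Let $\Gamma$ be the graph of $\theta h_1+(1-\theta)h_2$ over $\{|u|\le3r\}$. There we have $|h_1-h_2|\le10r$, so $\Gamma$ has slope at most $21$.

Choose continuous cutoffs $\theta_1(u),\theta_2(u)\in[0,1]$. The first equals $1$ for $|u|\le r$ and $0$ for $|u|\ge2r$. The second equals $1$ for $|u|\le3r$ and $0$ for $|u|\ge4r$. Positivity and Stokes' theorem give
\[
\int_{\Gamma_1}\theta_1\tau\le\int_\Gamma\tau
=\int_{\Gamma_2\cap\{|u|\le3r\}}\tau\le\int_{\Gamma_2}\theta_2\tau .
\]
Average over $\Gamma_1$ and $\Gamma_2$ with the weights $\beta_1$ and $\beta_2$. Fubini's theorem in the coordinates $(u,\Phi_i)$ yields $\int\theta_1\tau\wedge\omega_1\le\int\theta_2\tau\wedge\omega_2$. The forms $\theta_i\omega_i$ are continuous and supported in $Q_{6r}$, so we can let $\epsilon\to0$. We get $\int\theta_1\omega_1(\xi_F)\,d\mu\le\int\theta_2\omega_2(\xi_F)\,d\mu$, which implies the lemma.
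\end{proof}

Let $B_n(x,\epsilon)=\{y:d(f^ky,f^kx)\le\epsilon\text{ for }0\le k\le n\}$.

\begin{lem}\label{three}
Let $\mu$ be an $F$-cycle with multiplier $\rho$ and support $\Sigma$, and let $0<r\le r_0/7$.
\begin{enumerate}
\item We have $\log\rho\le\htop(f)$.
\item There is $c>0$ such that $\int_{B_n(x,8r)}J_n\,d\mu\ge c$ for every string $(x,n)$ with $x\in\Sigma$.
\item If $d(x,\Sigma)<r/\kappa$, then for every $n\ge0$ there is $w\in Q_{4r}$ with $\Phi_{x,n}(w)=0$ and $\exp_xw\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a continuous radial function $\beta$ on $\mathbb R^q$ with integral one, which is positive for $|v|<r$ and zero elsewhere. At points $w$ with $\|f_x^kw\|<r_0$ for $0\le k\le n$, the map $f^n_x$ represents $f^n$, and so
\begin{equation}\label{jac}
\tfrac12J_n\le(\Phi_{x,n}^*dv)(\xi_F)\le2J_n .
\end{equation}

(1) Let $\epsilon=r/(2\kappa)$, $x\in M$ and $n\ge1$. The $\Phi_{x,n}$-image of $B_n(x,\epsilon)$ is a compact subset of the open set $\Phi_{x,n}(\operatorname{int}Q_r)\cap\{|v|<r\}$. Choose $\beta_1\ge0$ supported in this open set, with integral one, and at least $1/\operatorname{vol}\{|v|<r\}$ on the compact set. Apply Lemma \ref{flux} with $n_1=n$, $n_2=0$ and $\beta_2=\beta$. By \eqref{jac} we get $\int_{B_n(x,\epsilon)}J_n\,d\mu\le C$, with $C$ independent of $x$ and $n$. By \eqref{mass}, at least $\rho^n/C$ such balls are needed to cover $M$.

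(2) Take $n_1=0$, $n_2=n$ and $\beta_1=\beta_2=\beta$. By Lemma \ref{chart}(2), a point $w=(0,v)$ with $|\Phi_{x,n}(w)|\le r$ lies in $Q_r$, so Lemma \ref{flux} applies. Its left side is at least a fixed multiple of $\mu(B(x,r/(2\kappa)))$, which is bounded away from zero on the compact set $\Sigma$. By Lemma \ref{chart}(2) again, the points contributing to its right side satisfy $\|f^k_xw\|\le4r$ for $0\le k\le n$. They lie in $B_n(x,8r)$, and \eqref{jac} gives the claim.

(3) Take $n_1=0$, $\beta_1=\beta$, $n_2=n$, and $\beta_2$ supported in a small neighborhood of $0$. The left side in Lemma \ref{flux} is positive. So $\Sigma$ meets $\{|u|\le4r\}\cap\Phi_{x,n}^{-1}(\supp\beta_2)$. Shrinking the support of $\beta_2$ to $0$, we find a point of $\Sigma$ on $\Phi_{x,n}^{-1}(0)$ with $|u|\le4r$. On this fiber $|v|\le|u|$.
\end{proof}

If $\rho\le1$, then (2) and \eqref{mass} leave room in $\Sigma$ for only boundedly many separated strings of each length. We use this to exclude long valleys.

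\begin{lem}\label{novalley}
Let $\mu$ be an $F$-cycle with multiplier $\rho\le1$ and support $\Sigma$. Then the $A$-valleys $(x,n)$ with $x\in\Sigma$ have bounded length.
\end{lem}

\begin{proof}
Take $r=r_0/(16\kappa)$, and let $c$ be given by Lemma \ref{three}(2). Fix $l$ so large that $cl^2>2R+1$, where $R=2A(l+1)/\chi$. Let $(x,n)$ be an $A$-valley with $x\in\Sigma$ and $n>2R$.

We first find many strings inside it by a Pliss type argument. For $1\le i\le l$, let $k_i$ be the last $k\in[0,n]$ with $S_k(x)-\chi k\ge-2Ai$. Since $S_k(x)\le A$, we have $k_i\le R$. The value of $S_k(x)-\chi k$ at $k_i$ lies in $[-2Ai,-2Ai+A)$, so the $k_i$ are distinct. Moreover $S_k(f^{k_i}x)\le\chi k$ for $0\le k\le n-k_i$. Now apply the same argument to the sequence $S_{n-k}(x)-S_n(x)$, which is at most $2A$. It gives $l$ distinct times $k'\in[n-R,n]$ with $S_k(f^{k'-k}x)\ge-\chi k$ for $0\le k\le k'$.

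These starting and ending times determine $l^2$ strings, whose lengths take at most $2R+1$ values. So more than $1/c$ of them have a common length $m\ge n-2R$, and hence different starting times. By \eqref{mass} and Lemma \ref{three}(2), their balls $B_m(\cdot,8r)$ are not pairwise disjoint. Thus one of these strings $(y,m)$ and some $1\le j\le R$ satisfy $d(f^iy,f^{i+j}y)\le16r$ for $0\le i\le m$. Lemma \ref{chart}(2) improves this to
\begin{equation}\label{almost}
d(f^iy,f^{i+j}y)\le2r_0\,e^{-2\chi\min(i,m-i)}\qquad(0\le i\le m).
\end{equation}

Put $z=f^{\lfloor m/2\rfloor}y$. The implied constants below do not depend on $(x,n)$. We have $S_j(f^{i+1}y)-S_j(f^iy)=\psi(f^{i+j}y)-\psi(f^iy)$, so \eqref{almost} gives
\[
S_j(f^iy)-S_j(z)=O\bigl(e^{-2\chi\min(i,m-i)}\bigr).
\]
Summing over $0\le i<m$, we obtain
\[
mS_j(z)=\sum_{k=0}^{j-1}S_m(f^ky)+O(1)=jS_n(x)+O(1)=O(1).
\]
Suppose that $n$ can be arbitrarily large. Pass to a sequence along which $j$ is constant and $z$ converges to some $z_*$. Then $f^jz_*=z_*$ by \eqref{almost}, and $S_j(z_*)=0$. This contradicts the admissibility of $\psi$.
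\end{proof}

\begin{pro}\label{attractor}
If there is an $F$-cycle with multiplier $\rho\le1$, then $f$ has an attractor on which $E$ is uniformly contracted.
\end{pro}

\begin{proof}
Let $\Sigma$ be the support of the cycle, and put
\[
H=\{x\in\Sigma:S_k(x)\le0\text{ for all }k\ge0\}.
\]
Suppose that $H$ is empty. By compactness there is $k_0$ such that every $x\in\Sigma$ has $S_k(x)>0$ for some $k\le k_0$. Then $S_n\ge-Ak_0$ on $\Sigma$ for all $n$, so $J_n\ge e^{q(4\chi n-Ak_0)}$ on $\Sigma$. This contradicts \eqref{mass}. So $H$ is a nonempty compact set.

By Lemma \ref{novalley}, there is $N\ge1$ such that no $A$-valley of length at least $N$ starts in $\Sigma$. The set
\[
V=\{x\in M:S_k(x)<A\text{ for }0\le k\le N\}
\]
is an open neighborhood of $H$. If $x\in V\cap\Sigma$, induction on $k$ gives $S_k(x)<-A$ for all $k\ge N$. Hence $\sup_kS_k(x)\le A$. Since $S_1(x)\ge-A$, the maximum of $S_k(x)$ over $k\ge1$ is attained at some $k\le N$, and then $f^kx\in H$. It follows that the compact set $Y=\bigcup_{k=0}^{N-1}f^kH$ satisfies
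\[
fY\subset Y,\qquad f^N(V\cap\Sigma)\subset Y .
\]
On $Y$ we have $S_n\le AN$, so $\|Df^n|_E\|\le e^{AN-4\chi n}$.

It remains to show that $Y$ attracts a neighborhood in $M$. Choose $r\le r_0/7$ so small that $4re^A\le r_0$, that $8re^A\Lip(\psi)\le\chi$, and that $V$ contains the $10r$-neighborhood of $H$. Let $U_0$ be the open $(r/\kappa)$-neighborhood of $H$. Take $z\in U_0$ and $n\ge N$. Lemma \ref{three}(3) gives $w\in Q_{4r}$ with $\Phi_{z,n}(w)=0$ and $z'=\exp_zw\in\Sigma$. Note that $z'\in V$. We claim that
\[
\|f^k_zw\|\le4re^{A-2\chi k}\qquad(0\le k\le n).
\]
Suppose this holds at all times before $k$. Then the orbit of $w$ represents the orbit of $z'$ up to time $k$, and $S_k(z)\le S_k(z')+\chi k\le A+\chi k$. Lemma \ref{chart}(1) now gives the bound at time $k$, and the claim follows by induction.

Since $f^nz'\in Y$, we get $d(f^nz,Y)\le8re^{A-2\chi n}$. So the iterates of the neighborhood $\bigcup_{k=0}^{N-1}f^kU_0$ of $Y$ approach $Y$ uniformly. Therefore $\bigcap_{n\ge0}f^nY$ is the required attractor.
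\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
We now drop the orientation assumption. Let $\hat M$ be the four-sheeted cover of $M$ whose points are the points of $M$ together with orientations of $E$ and of $F$. The derivative of $f$ defines a lift $\hat f$ that preserves the tautological orientations of the lifted bundles.

For large $i$, the map $g_i$ has a lift $\hat g_i$, with $\hat g_i\to\hat f$ and $\htop(\hat g_i)=\htop(g_i)$. It has a dominated splitting $E_i\oplus F_i$ converging uniformly to that of $\hat f$. These bundles inherit orientations, which $D\hat g_i$ preserves.

Apply Lemma \ref{exist} to each $\hat g_i$. After passing to a subsequence, and replacing all maps by their inverses if necessary, we may assume that $\hat g_i$ has an $F_i$-cycle $\mu_i$ with a multiplier $\rho_i$. Lemma \ref{three}(1) for $\hat g_i$ gives $\log\rho_i\le\htop(g_i)$. The equations defining a cycle and its multiplier pass to the limit. So a weak limit of the $\mu_i$ is an $F$-cycle for $\hat f$ with multiplier $\rho\le1$.

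By Proposition \ref{attractor}, $\hat f$ has an attractor on which $E$ is uniformly contracted. Its projection $\Lambda$ is an attractor of $f$ with the same property. If $\Lambda=M$, then $E$ is uniformly contracted on $M$. In that case the entropy is bounded away from zero on a $C^1$ neighborhood of $f$ by \cite[\S2.2]{CT}, contrary to the hypothesis. So $\Lambda$ is proper. If we replaced the maps by their inverses, we obtain a repeller instead.
\end{proof}

\begin{remark}
Some recurrence hypothesis is needed, for all $p,q\ge1$. Let $M$ be the quotient of $(\mathbb R^p\times\mathbb R^q)\setminus\{0\}$ by $w\mapsto2w$, with the metric $|dw|/|w|$, and let $f(u,v)=(u,3v)$. The two coordinate subspaces give a global dominated splitting. The map $f$ multiplies $|v|/|u|$ by $3$, and it acts isometrically on $\{u=0\}$ and on $\{v=0\}$. So $\Omega(f)$ is the union of these two submanifolds, and $\htop(f)=0$. For $q=1$ the set $\Omega(f)$ even contains a hypersurface.
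\end{remark}

\begin{remark}
In part (1) of the Main Theorem, the semi-horseshoe cannot be replaced by a horseshoe. Indeed, the product of a hyperbolic toral automorphism with an irrational rotation is transitive and dominated, and it has no periodic point. We do not know whether chain transitivity alone gives a semi-horseshoe. It does give a nowhere dense compact invariant set with positive entropy: take $\Omega(f)$ if it has empty interior, and otherwise take one of the minimal sets from part (1).
\end{remark}

\end{document}
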